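\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\ex}[1]{\exists^{\geq #1}}

\title{Counting Quantifiers on Non-bipartite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $X$-CSP$(H)$ asks whether a conjunction of edge atoms, quantified by counting quantifiers $\ex{j}$ with $j\in X$, is true in a fixed graph $H$. Martin and Stacho proved that $\{1,2\}$-CSP$(H)$ is in P or Pspace-complete when $H$ is bipartite. We extend this dichotomy to every graph whose edges lying on $4$-cycles form a bipartite subgraph, and so in particular to all square-free graphs. We also show that every non-bipartite graph gives a Pspace-complete problem once all counting quantifiers are allowed.

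We then prove that the P/NP-complete/Pspace-complete trichotomy known for cliques and cycles does not extend to all graphs, unless the polynomial hierarchy collapses. For each $j\geq3$, every language in Pspace is polynomial-time Turing equivalent to $\{1,j\}$-CSP$(\bB)$ for some finite structure $\bB$. If the language is NP-hard, then $\bB$ can be taken to be a graph. Whether a trichotomy holds on all graphs for $j=2$ remains open.
\end{abstract}

\section{Introduction}

For a finite relational structure $\bB$, the \emph{constraint satisfaction problem} CSP$(\bB)$ is to evaluate an existentially quantified conjunction of atoms in $\bB$. Each such problem is in P or NP-complete. This was shown for graphs by Hell and Ne\v{s}et\v{r}il \cite{HN}, and in general by Bulatov \cite{B17} and Zhuk \cite{Z20}. Allowing universal quantifiers gives the problem QCSP$(\bB)$. Here further complexities appear, such as coNP-completeness \cite{ZM}, but there is still a wide gap: QCSP$(\bB)$ is either in $\Pi_2^{\rm P}$ or Pspace-complete \cite{Z24}.

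Madelaine, Martin and Stacho \cite{MMS12} introduced into this setting the \emph{counting quantifiers} $\ex{j}$, read as ``for at least $j$ elements''. For a finite non-empty set $X$ of positive integers, an instance of $X$-CSP$(\bB)$ is a conjunction of atoms preceded by quantifiers $\ex{j}$ with $j\in X$, and the question is whether it holds in $\bB$. They classified these problems on cycles. Martin and Stacho \cite{MS} completed the classification on cliques. In both families every problem is in P, NP-complete or Pspace-complete. For arbitrary graphs (always finite, undirected and loopless) the following is known.

\begin{theorem}[\cite{MS}]\label{thm:ms}
Let $H$ be a graph. Then $\{1,2\}$-CSP$(H)$ is
\begin{enumerate}
\item[(i)] in P if $H$ is a forest, or is bipartite and has a $4$-cycle;
\item[(ii)] Pspace-complete for all other bipartite $H$;
\item[(iii)] NP-hard if $H$ is not bipartite.
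\end{enumerate}
\end{theorem}

Martin and Stacho asked whether (iii) can be refined so as to give a trichotomy. The journal version \cite{MMS15} does this for complete multipartite graphs. Later, Madelaine and Martin \cite{MM18} obtained a P/NP-hard dichotomy for partially reflexive graphs with all unary relations. We know of no further progress on (iii).

Our first result raises (iii) to Pspace-completeness for a large class of graphs. For non-bipartite $H$, let $H^\circ$ be the union of its shortest odd cycles. Call an edge of $H^\circ$ \emph{thin} if it lies on no $4$-cycle of $H^\circ$.

\begin{theorem}\label{thm:thin}
Suppose that $H$ has a shortest odd cycle $C$ such that every endomorphism of $H$ maps some edge of $C$ to a thin edge. Then $\{1,2\}$-CSP$(H)$ is Pspace-complete.
\end{theorem}

For a core, then, a single thin edge suffices. The theorem also gives the following {\bf extension of the bipartite dichotomy}, which covers all bipartite graphs and all graphs without $4$-cycles.

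\begin{corollary}\label{cor:dich}
Let $H$ be a graph whose edges lying on $4$-cycles form a bipartite subgraph. Then $\{1,2\}$-CSP$(H)$ is
\begin{enumerate}
\item[(i)] in P if $H$ is a forest, or is bipartite and has a $4$-cycle;
\item[(ii)] Pspace-complete otherwise.
\end{enumerate}
\end{corollary}

With more quantifiers, no condition on $4$-cycles is needed.

\begin{theorem}\label{thm:all}
If $H$ is a non-bipartite graph on $n$ vertices, then $\{1,\ldots,n\}$-CSP$(H)$ is Pspace-complete.
\end{theorem}

The second half of the paper shows that, in general, {\bf counting quantifiers admit no complexity gap at all}. This sets them apart from both the CSP and the QCSP. Call $X$ \emph{gapped} if its largest element $j$ satisfies $j\geq2$ and $j-1\notin X$. Examples are $\{2\}$ and $\{1,3\}$. Two problems are \emph{equivalent} if each is polynomial-time Turing reducible to the other.

\begin{theorem}\label{thm:structures}
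Let $X$ be gapped. Every language in Pspace is equivalent to $X$-CSP$(\bB)$ for some finite structure $\bB$.
\end{theorem}

\begin{theorem}\label{thm:graphs}
Let $j\geq3$. Every NP-hard language in Pspace is equivalent to $\{1,j\}$-CSP$(H)$ for some graph $H$.
\end{theorem}

\begin{corollary}\label{cor:notri}
Let $j\geq3$. Unless the polynomial hierarchy collapses, there is a graph $H$ for which $\{1,j\}$-CSP$(H)$ is neither in NP nor Pspace-complete.
\end{corollary}

If ${\rm P}\neq{\rm NP}$, then Theorem~\ref{thm:structures} and Ladner's theorem \cite{L} also give NP-intermediate problems on finite templates. For ordinary CSPs, such non-dichotomy results were proved by Bodirsky and Grohe \cite{BG} using infinite templates.

Thus the trichotomy question for $\{1,j\}$-CSP on graphs has a negative answer for every $j\geq3$, assuming that the hierarchy does not collapse. For $j=2$, the case asked about in \cite{MS}, we do not settle it for all graphs.

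Section~\ref{sec:thin} contains the proofs of Theorem~\ref{thm:thin} and Corollary~\ref{cor:dich}, and Section~\ref{sec:all} that of Theorem~\ref{thm:all}. In Section~\ref{sec:machine} we build a template from an alternating machine and characterize its true sentences, which gives Theorem~\ref{thm:structures}. In Section~\ref{sec:encode} we encode arbitrary templates by graphs and deduce Theorem~\ref{thm:graphs} and Corollary~\ref{cor:notri}. Section~\ref{sec:final} discusses what is left open.

\subsection{Preliminaries}

An \emph{$X$-formula} is built from atoms by conjunction and the quantifiers $\ex{j}$, $j\in X$. If $x$ does not occur in $\psi$, then $(\ex{j}x\,\phi)\wedge\psi$ is equivalent to $\ex{j}x\,(\phi\wedge\psi)$. So any $X$-formula can be put in prenex form and used as a gadget. Every problem $X$-CSP$(\bB)$ is in Pspace, by exhaustive search.

We use the game of \cite{MMS12}. The variables are played in the order of quantification. At $\ex{j}x$, \emph{Prover} (she) offers $j$ distinct elements, and \emph{Adversary} (he) selects one as the value of $x$. Prover wins if all atoms hold at the end. She has a winning strategy exactly when the sentence is true.

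Our hardness proofs reduce from \emph{quantified 1-in-3 satisfiability}. Its instances are Boolean sentences with quantifiers $\exists,\forall$ and a conjunction of constraints, each saying that exactly one of three variables or constants equals $1$. This problem is Pspace-complete \cite{S,CKS}.

\section{Hardness of $\{1,2\}$-CSP$(H)$ for graphs with thin edges}\label{sec:thin}

Let $g$ be the length of a shortest odd cycle of $H$. The graph $\bC_g^k$ has vertex set $\mathbb{Z}_g^k$, with $p$ adjacent to $p+\varepsilon$ for each $\varepsilon\in\{-1,1\}^k$. Our gadget is $\bC_g^3$. The use of a power as a gadget is standard, and maps from products of cycles to square-free graphs have been studied for other purposes, for instance by Wrochna \cite{W}. The point here is that one thin edge is enough to control such a map.

\subsection{Homomorphisms from powers of a cycle}

Let $F:\bC_g^k\to H$ be a homomorphism. Each edge $\{p,p+\varepsilon\}$ lies on the closed walk $p,p+\varepsilon,p+2\varepsilon,\ldots$ of length $g$, so its image is an edge of $H^\circ$. Since $H$ has no shorter odd closed walk,
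\begin{equation}\label{eq:girth}
F(p)\neq F(p')\quad\text{whenever $p$ and $p'$ are joined by a walk of length $g-2$.}
\end{equation}
Such a walk exists if every coordinate of $p-p'$ is $\pm1$ or $\pm2$.

\begin{lemma}\label{lem:two}
Let $F:\bC_g^2\to H$ be a homomorphism with $F(0,0)=a$ and $F(1,1)=b$, where $ab$ is thin. Then either $F(0,y)=a$ and $F(1,y)=b$ for all $y$, or $F(x,0)=a$ and $F(x,1)=b$ for all $x$.
\end{lemma}

\begin{proof}
The image of the closed walk $(0,0),(1,1),(2,0),(1,-1)$ contains $ab$, so it is not a $4$-cycle. Hence $F(1,-1)=b$ or $F(2,0)=a$.

Suppose that $F(1,-1)=b$. For $t\in\mathbb{Z}$ put $v_t=(t\bmod2,\,t)$. We claim, for all $t\geq0$, that $F$ maps $v_tv_{t+1}$ onto $ab$ and that $F(v_{t-1})=F(v_{t+1})$. This holds for $t=0$. Assume it for $t$, and consider the closed walk $v_t,v_{t+1},v_{t+2},w$, where $w=v_t+v_{t+2}-v_{t+1}$. Its image is not a $4$-cycle, so $F(v_{t+2})=F(v_t)$ or $F(w)=F(v_{t+1})=F(v_{t-1})$. The latter contradicts \eqref{eq:girth}, because $w-v_{t-1}=(\pm2,2)$. This proves the claim. As $g$ is odd, the $v_t$ run through all of $\{0,1\}\times\mathbb{Z}_g$, and we get the first alternative.

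If $F(2,0)=a$, the same induction with $v_t=(t,\,t\bmod2)$, started at $t=1$, gives the second alternative.
\end{proof}

\begin{lemma}\label{lem:three}
Let $F:\bC_g^3\to H$ be a homomorphism with $F(0,0,0)=a$ and $F(1,1,1)=b$, where $ab$ is thin. Then one of $F(1,0,0)$, $F(0,1,0)$, $F(0,0,1)$ equals $b$ and the other two equal $a$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:two} to $F(x,y,y)$, $F(y,x,y)$ and $F(y,y,x)$. It shows that $F$ maps each complementary pair of points of $\{0,1\}^3$ onto $\{a,b\}$.

Suppose that two of the three values equal $b$, say $F(1,0,0)=F(0,1,0)=b$. Then Lemma~\ref{lem:two} gives $F(0,y,y)=F(y,0,y)=a$ for all $y$. In particular $F(0,1,1)=F(-1,0,-1)$. These two points differ by $(1,1,2)$, contrary to \eqref{eq:girth}.

Suppose that all three values equal $a$. Then $F'(x,y,z)=F(x,y,1-z)$ satisfies the hypothesis of the lemma and has $F'(1,0,0)=F'(0,1,0)=b$. We have just excluded this.
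\end{proof}

\subsection{Proof of Theorem~\ref{thm:thin}}

Let $E^\circ(x,y)$ be the $\{1\}$-formula saying that $x,y$ are consecutive on a closed walk of length $g$. It defines the edges of $H^\circ$. An edge $xy$ of $H^\circ$ satisfies
\[
\mathrm{Sq}(x,y):=\ \ex{2}x'\ \ex{2}y'\ \ E^\circ(y,x')\wedge E^\circ(x',y')\wedge E^\circ(y',x)
\]
if and only if it is not thin. Indeed, given a $4$-cycle $x,y,x^*,y^*$ of $H^\circ$, Prover offers $\{x,x^*\}$ and $\{y,y^*\}$. Conversely, Adversary can choose $x'\neq x$ and $y'\neq y$, which yields a $4$-cycle.

Write $C=c_0c_1\ldots c_{g-1}$. For an endomorphism $e$ of $H$, let $T(e)$ be the set of edges of $C$ whose images are not thin. Choose an inclusion-maximal set $T$ of this form. By hypothesis it misses an edge of $C$, say $c_0c_1$. Take variables $\bar z=(z_v)_{v\in V(H)}$ and put
\[
\theta(\bar z):=\bigwedge_{uv\in E(H)}E(z_u,z_v)\ \wedge\bigwedge_{uv\in T}\mathrm{Sq}(z_u,z_v).
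\]
This formula is satisfiable. Each of its solutions is an endomorphism, and by the maximality of $T$ the values $a,b$ of $z_{c_0},z_{c_1}$ form a thin edge.

Let $R(\bar z,x_1,x_2,x_3)$ be the $\{1\}$-formula saying that some homomorphism $\bC_g^3\to H$ sends $000$, $111$, $100$, $010$, $001$ to $z_{c_0},z_{c_1},x_1,x_2,x_3$, respectively. At every solution of $\theta$, it defines exactly
\[
\{(b,a,a),\ (a,b,a),\ (a,a,b)\}.
\]
No other triple is possible, by Lemma~\ref{lem:three}. These three arise from the homomorphisms $p\mapsto z_{c_{p_i}}$, $i=1,2,3$. Consequently $D(\bar z,x):=\exists x_2\exists x_3\,R(\bar z,x,x_2,x_3)$ defines $\{a,b\}$.

Now take an instance of quantified 1-in-3 satisfiability. Quantify $\bar z$ existentially in front of it, and add the conjunct $\theta(\bar z)$ and a conjunct $D(\bar z,x)$ for each variable $x$. Replace the constraints by copies of $R$, the constants $0,1$ by $z_{c_0},z_{c_1}$, and each $\forall$ by $\ex{2}$. On a two-element set, $\ex{2}$ means $\forall$. So whichever solution of $\theta$ Prover selects, the rest of the game is the original Boolean game. \hfill$\Box$

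\subsection{Proof of Corollary~\ref{cor:dich}}

For bipartite $H$ this is Theorem~\ref{thm:ms}. Otherwise, every odd cycle of $H$ has an edge on no $4$-cycle. Endomorphisms map shortest odd cycles to shortest odd cycles, so Theorem~\ref{thm:thin} applies. \hfill$\Box$

\medskip
Some condition of this kind is necessary, unless ${\rm NP}={\rm Pspace}$. In an odd cycle, replace every vertex except $c_0$ by two non-adjacent twins. Sets defined by formulas are closed under twins, so $\ex{2}x$ now just means $\exists x\neq c_0$, and the problem is in NP. If the neighbour $c_1$ is also left single, then $c_0c_1$ lies on no $4$-cycle and Corollary~\ref{cor:dich} gives Pspace-completeness.

\section{Hardness of $\{1,\ldots,n\}$-CSP$(H)$ -- Proof of Theorem~\ref{thm:all}}\label{sec:all}

Let $U$ be the core of $H$. Bulatov \cite{B05} proved that the algebra of idempotent polymorphisms of a non-bipartite core has a subalgebra with a two-element quotient on which all operations are projections. We use this in its standard relational form (see \cite{BJK}):
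\begin{quote}
There are disjoint non-empty sets $U_0,U_1\subseteq V(U)$ such that the relation
\[(U_1\times U_0\times U_0)\cup(U_0\times U_1\times U_0)\cup(U_0\times U_0\times U_1)\]
is defined in $U$ by a $\{1\}$-formula $R(\bar z,x_1,x_2,x_3)$, where $\bar z=(z_u)_{u\in V(U)}$ and each $z_u$ is interpreted as $u$.
\end{quote}
Fix $u_0\in U_0$ and $u_1\in U_1$. In this section, ``formula'' means $\{1,\ldots,n\}$-formula. We shall simulate $\forall$ by asking for as many witnesses as a definable set can supply, an idea related to the max-implementations of Bulatov and Hedayaty \cite{BH}.

The \emph{type} of a map $\alpha:V(U)\to V(H)$ is the set of formulas $\phi(\bar z)$ that it satisfies in $H$. Choose a homomorphism $\alpha_0:U\to H$ of inclusion-maximal type. A map whose type contains that of $\alpha_0$ is itself a homomorphism, and so has the same type. There are only finitely many maps. Hence one formula $\theta(\bar z)$ defines the set of maps having the type of $\alpha_0$.

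Put $A=\{\alpha_0(u_0),\alpha_0(u_1)\}$. Let $D$ be the smallest superset of $A$ that is defined by a formula $\delta(\alpha_0,x)$, and let $d=|D|$. If $\alpha$ satisfies $\theta$, then by equality of types the set defined by $\delta(\alpha,x)$ has exactly $d$ elements and contains $\alpha(u_0)$ and $\alpha(u_1)$. Thus $\ex{d}x\,(\delta(\bar z,x)\wedge\cdots)$ quantifies universally over that set.

\begin{lemma}\label{lem:spread}
If a formula $\phi(\alpha_0,x_1,\ldots,x_k)$ holds throughout $A^k$, then it holds throughout $D^k$.
\end{lemma}

\begin{proof}
Suppose that it holds on $D^{i-1}\times A^{k-i+1}$. Consider the set of those $x$ for which it holds on $D^{i-1}\times\{x\}\times A^{k-i}$. This set contains $A$. It is definable from $\alpha_0$, by universal quantification over $D$ and a conjunction over $A^{k-i}$. So it contains $D$, and we conclude by induction on $i$.
\end{proof}

Let $\Phi=\exists\bar y_0\forall x_1\exists\bar y_1\cdots\forall x_k\exists\bar y_k\,\mu$ be an instance of quantified 1-in-3 satisfiability. Obtain $\mu'$ from $\mu$ by writing $R$ for the constraints and $z_{u_0},z_{u_1}$ for the constants. Put
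\[
\Psi:=\ \exists\bar z\,\exists\bar y_0\,\ex{d}x_1\,\exists\bar y_1\cdots\ex{d}x_k\,\exists\bar y_k\ \ \theta(\bar z)\wedge\bigwedge_i\delta(\bar z,x_i)\wedge\mu'.
\]

Suppose that Prover wins $\Psi$, starting with $\bar z=\alpha$. Since $U$ is the core of $H$, there is a homomorphism $\rho:H\to U$ such that $\rho\alpha$ is the identity. At each $x_i$ she must offer both $\alpha(u_0)$ and $\alpha(u_1)$. Read a vertex $a$ as $1$ if $\rho(a)\in U_1$, and as $0$ otherwise. As $\rho$ preserves $R$, her strategy shows that $\Phi$ is true.

Conversely, suppose that $\Phi$ is true. Take the complete $d$-ary tree of depth $k$. Give each node at depth $i$ its own copy of $\bar y_i$ and, if $i\geq1$, of $x_i$. Write a copy of $\mu'$ along every branch, take the conjunction, and quantify all copies of the $\bar y_i$ existentially. At $\bar z=\alpha_0$, the resulting formula holds whenever all copies of the $x_i$ lie in $A$: follow the winning Boolean strategy down each branch. By Lemma~\ref{lem:spread} it holds whenever they lie in $D$. Choose their values so that the children of every node enumerate $D$. The witnesses then form a winning strategy for $\Psi$. \hfill$\Box$

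\section{A template for every language in Pspace}\label{sec:machine}

Fix a gapped set $X$ with largest element $j$, and a language $L\subseteq\Gamma^*$ in Pspace. We construct a template whose relations describe single steps of a machine for $L$. The difficulty is that an instance may connect these steps in arbitrary ways. To prevent this, each step receives a \emph{tag} chosen by Adversary, and refers to earlier steps by their tags. There are only four tags, but two steps have equal tags in every play only if they are the same variable.

\subsection{Definitions}

By \cite{CKSt}, $L$ is accepted in polynomial time by an alternating Turing machine $M$ with a single one-way infinite tape. By the usual device of sweeping a tape segment of polynomial length, we may assume the following.
\begin{itemize}
\item Each non-halting state has two transitions for each scanned symbol. They are numbered $0,1$ and may coincide.
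\item $M$ starts on the first cell in a universal state $q_0$. It moves right deterministically in this state until it scans the first blank $\sqcup$, and then leaves $q_0$ for good.
\item On inputs of length $n$, all branches halt after exactly $T(n)$ steps, where $T$ is polynomially bounded. The head position at time $t$ depends only on $n$ and $t$.
\end{itemize}

The template $\bB$ has $j$ \emph{void} elements $\bot_1,\ldots,\bot_j$, of which the first $j-2$ are called \emph{free}. (Elements that satisfy constraints vacuously are also used in \cite{MMS12,ZM}.) Its other elements are called \emph{proper}. They are the tuples
\[
x=(q,a,i,p,l,r),
\]
where $q$ is a state other than the rejecting one and $a$ is a tape symbol. The \emph{tag} $i$ lies in $\{0,1,2,3\}$ if $q$ is existential, and in $\{0,1\}$ otherwise. The \emph{pointers} $p,l,r$ lie in $\{0,1,2,3,-\}$. We write $i(x)$, $p(x)$, and so on for the components. If $q$ is not halting, then $x$ executes transition number $i\bmod2$ for $(q,a)$. This determines a new state $q^+(x)$, a written symbol $a^+(x)$, and the direction in which $x$ \emph{moves}.

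The relations of $\bB$ are $S_a$ (start) and $N_a$ (new cell) for $a\in\Gamma\cup\{\sqcup\}$, and $O$ (old cell). The last argument of a relation is its \emph{output} and the others are its \emph{inputs}. Each relation contains every tuple with a void input or a free output. Its remaining tuples consist of proper elements and are as follows, where $*$ is any admissible tag.
\begin{itemize}
\item $S_a(y)$: \ $y=(q_0,a,*,-,-,-)$.
\item $N_a(x,y)$: \ $x$ moves right, $r(x)=-$, and $y=(q^+(x),a,*,i(x),i(x),-)$. If $a\neq\sqcup$, we also require $q^+(x)=q_0$.
\item $O(x,z,y)$: \ either $x$ moves right, $r(x)=i(z)$, and $y=(q^+(x),a^+(z),*,i(x),i(x),r(z))$;\\
or $x$ moves left, $l(x)=i(z)$, and $y=(q^+(x),a^+(z),*,i(x),l(z),i(x))$.
\end{itemize}

For $w\in\Gamma^*$, the sentence $\Psi_w$ has prefix $\ex{j}y_0\cdots\ex{j}y_{T(|w|)}$ and one atom with output $y_t$ for each $t$. For $t=0$ it is $S_a(y_0)$, where $a$ is the first symbol of $w\sqcup$. If at time $t>0$ the head enters a new cell, with initial content $a$, the atom is $N_a(y_{t-1},y_t)$. If it enters a cell last visited at time $t'$, the atom is $O(y_{t-1},y_{t'},y_t)$.

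\begin{lemma}\label{lem:run}
Let proper values of $y_0,\ldots,y_t$ satisfy the first $t+1$ atoms of $\Psi_w$. Then their states, symbols and transitions are those of a branch of $M$ on $w$ up to time $t$. Moreover, $l(y_t)$ and $r(y_t)$ are the tags of the latest visits to the cells immediately left and right of the head, or $-$ if there was no such visit. If $t<T(|w|)$ and the next state is not rejecting, then for each admissible tag exactly one proper value of $y_{t+1}$ satisfies the next atom.
\end{lemma}

\begin{proof}
We use induction on $t$. The claims are immediate for the start and for a new cell. Suppose that the head moves right into a cell last visited at time $t'$. Then $r(y_t)=i(y_{t'})$ by induction, so the next atom can be satisfied, and the cell contains $a^+(y_{t'})$. Its left neighbour was last visited at time $t$. Its right neighbour has not been visited since time $t'$, so $r(y_{t'})$ is still the correct pointer. A move to the left is symmetric.
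\end{proof}

Now let $\Psi$ be any instance of $X$-CSP$(\bB)$, with repeated atoms deleted. A \emph{run on $w$} in $\Psi$ is a sequence of $t+1$ atoms that is a copy of the first $t+1$ atoms of $\Psi_w$, with its variables quantified by $\ex{j}$ and in the same relative order. It is \emph{complete} if $t=T(|w|)$. A run that has reached a blank determines $w$.

The \emph{active} atoms of $\Psi$ form the least set with the following property. An atom is active if its output is quantified by $\ex{j}$ and each of its inputs is the output of an active atom. The outputs of active atoms are the \emph{active variables}. All atoms of a run are active.

\subsection{Characterization}

\begin{theorem}\label{thm:char}
$\bB\models\Psi$ if and only if the following hold.
\begin{enumerate}
\item[(R1)] Distinct active atoms have distinct outputs.
\item[(R2)] Every active atom is the last atom of a run.
\item[(R3)] If $\Psi$ has a complete run on $w$, then $w\in L$.
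\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:char}}

{\bf Sufficiency.} We describe a strategy for Prover. At an inactive variable she offers void elements. If its quantifier is not $\ex{j}$, then she needs at most $j-2$ elements, because $X$ is gapped, and she offers free ones. Every inactive atom thus has a void input or a free output, and holds.

An active variable $y$ ends a unique run, by (R1) and (R2). Let $y_0,\ldots,y_t=y$ be its variables. If $t>0$ and $y_{t-1}$ is void, Prover offers all $j$ void elements. Otherwise, by this same rule, $y_0,\ldots,y_{t-1}$ are all proper. She then offers the $j-2$ free elements and two proper values given by Lemma~\ref{lem:run} (or by $S_a$ if $t=0$). Their tags are $0$ and $1$, unless the state is existential. In that case the input word has been read, and she uses the tags $b$ and $b+2$, where transition $b$ leads to an accepting configuration if either transition does.

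This is possible unless the state at $y$ is rejecting. That could only happen at the end of a complete run, on a word $w$ which lies in $L$ by (R3). But Prover's choices keep all configurations along such a run accepting. So the strategy is well defined, and it satisfies every active atom.

\medskip\noindent
{\bf Necessity.} Fix a winning strategy for Prover, and consider only plays that follow it. List the active atoms as $\alpha_1,\alpha_2,\ldots$ so that the inputs of each are outputs of earlier ones. Let $V_k$ be the set of outputs of $\alpha_1,\ldots,\alpha_k$. A partial or finished play is \emph{$k$-clean} if all variables of $V_k$ played so far are proper. We prove the following by induction on $k$.
\begin{enumerate}
\item[(a)] The atom $\alpha_k$ ends a run made of atoms among $\alpha_1,\ldots,\alpha_k$, and its output is not in $V_{k-1}$.
\item[(b)] When a $k$-clean partial play reaches a variable of $V_k$, Prover offers two proper values with different tags.
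\end{enumerate}

Assume both statements for smaller indices, and let $y$ be the output of $\alpha_k$. By (b), Adversary can keep a play $(k-1)$-clean to the end. While doing so, he can avoid any one tag at each variable of $V_{k-1}$.

Suppose that $y\notin V_{k-1}$ and that a $(k-1)$-clean partial play reaches $y$. Each offered value extends to a finished $(k-1)$-clean play, in which $\alpha_k$ holds with proper inputs. So each offered value is proper or free. Only $j-2$ elements are free, so at least two proper values are offered.

Hence, whether or not $y\in V_{k-1}$, Adversary can keep a play $k$-clean to the end, still avoiding any one tag at each variable of $V_{k-1}$. Applying this at the later of two variables, we obtain:
\begin{equation}\label{eq:tags}
\text{two variables of $V_{k-1}$ whose tags agree in every finished $k$-clean play are identical.}
\end{equation}
In a finished $k$-clean play all arguments of $\alpha_k$ are proper.

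We first show that $\alpha_k$ ends a run. This is clear if $\alpha_k=S_a(y)$. Otherwise let $x$ be its first input, so that $p(y)=i(x)$ in every finished $k$-clean play. By (a), $x$ ends a run on some word $w$, with variables $y_0,\ldots,y_t=x$ in $V_{k-1}$. We have $y\neq x$ by \eqref{eq:tags}, since $p(x)$ is either $-$ or the tag of $y_{t-1}$. Nor can $y$ be quantified before $x$, since Adversary could then avoid the tag $p(y)$ at $x$. So $y$ comes after $x$.

In a finished $k$-clean play Lemma~\ref{lem:run} applies to the run. As $x$ moves, we have $t<T(|w|)$. There are two cases.

\smallskip\noindent
{\bf Case 1:} The head enters a new cell at time $t+1$. Then $x$ moves right and $r(x)=-$, so $\alpha_k=N_a(x,y)$ for some $a$. If the run has already reached a blank, then $q^+(x)\neq q_0$, and so $a=\sqcup$. If it has not, we may choose $w$ so that the next symbol is $a$. Either way $\alpha_k$ extends the run.

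\smallskip\noindent
{\bf Case 2:} The head enters a cell last visited at time $t'$. Then the pointer of $x$ in the direction of its move equals $i(y_{t'})$. So $\alpha_k=O(x,z,y)$, where $z\in V_{k-1}$ and $i(z)=i(y_{t'})$ in every finished $k$-clean play. By \eqref{eq:tags}, $z=y_{t'}$. Again $\alpha_k$ extends the run.

\smallskip
Next, suppose that $y$ is also the output of $\alpha_m$ for some $m<k$. Consider $p(y)$. Either both atoms are start atoms, or by \eqref{eq:tags} they have the same first input. In the latter case they extend the same run. In both cases they can differ only in the subscript $a$, and this is the symbol component of $y$. So $\alpha_m=\alpha_k$, a contradiction. This proves (a).

For (b), only the variable $y$ needs attention. We saw that two proper values are offered for it. The inputs of $\alpha_k$ have already been played, and they determine all components of $y$ except the tag. So the two tags differ. This completes the induction, and (a) gives (R1) and (R2).

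Finally, suppose that there is a complete run on a word $w\notin L$. Adversary chooses proper values at all active variables. At each universal state of the run he is offered both tags $0$ and $1$, by (b). So he can keep the configuration non-accepting throughout the run. Its last variable is then a proper element in the rejecting state, and no such element exists. This proves (R3). \hfill$\Box$

\subsection{Proof of Theorem~\ref{thm:structures}}

The sentence $\Psi_w$ is computable in polynomial time, and by Theorem~\ref{thm:char} it is true exactly when $w\in L$. Conversely, given $\Psi$, compute its active atoms and test (R1). If (R1) holds, then following first inputs backwards from an active atom yields the only candidate for a run ending there. We read a word $w$ from the subscripts and compare the candidate with $\Psi_w$. This tests (R2) in polynomial time. Testing (R3) takes at most one query to $L$ for each active atom. \hfill$\Box$

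\section{Encoding templates by graphs}\label{sec:encode}

\begin{theorem}\label{thm:encode}
Let $1\in X$ and let $\bB$ be a finite structure with non-empty relations. There is a graph $H$ such that $X$-CSP$(\bB)$ reduces to $X$-CSP$(H)$ in polynomial time, and $X$-CSP$(H)$ is decidable in polynomial time with an NP oracle and one query to $X$-CSP$(\bB)$.
\end{theorem}

Marking vertices by rigid graphs is a classical technique; see \cite{HNbook}. By itself it would let Adversary choose between different marked vertices, which could make the problem Pspace-hard. We therefore add vertices to which Prover can escape whenever the position of a variable is not forced. The main task is to do this without destroying rigidity.

\subsection{Definitions}

\begin{lemma}\label{lem:antichain}
For $m\geq3$ there is a family of $2^{m^2-O(m\log m)}$ graphs on $2m+2$ vertices with no homomorphism between distinct members. Each member has a dominating vertex whose removal leaves a connected graph.
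\end{lemma}

\begin{proof}
Take a cycle $c\,a_1b_1\cdots a_mb_m$ and an isolated vertex. Add any set of further edges $a_ib_k$ other than $a_1b_m$. There are $2^{m^2-2m}$ choices, all triangle-free. Let $F$ be the complement of such a graph. It has a dominating vertex, and the rest of it is connected.

Independent sets in $F$ have size at most two, so $F$ is not $(m+1)$-colourable. After deleting any vertex it becomes $(m+1)$-colourable, using a matching of the cycle. Hence every homomorphism between two such graphs is surjective, and therefore bijective. If the two graphs have equally many edges, it is an isomorphism. So keep the graphs with the most common number of edges, one from each isomorphism class. At least $2^{m^2-2m}/(m^2(2m+2)!)$ remain.
\end{proof}

Let $\Sigma$ be the following bipartite graph of \emph{sorts}. It has a vertex $\mathsf v$, a vertex $R$ for each relation $R$ of $\bB$, and a vertex $(R,i)$, adjacent to $\mathsf v$ and $R$, for each argument position $i$ of $R$.

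\medskip\noindent
{\bf The graph $G$.} Put $q=2m+2$, $d=2q+1$ and $V=\{1,\ldots,q\}^d\times V(\Sigma)$. A \emph{line} is a subset of $V$ obtained by fixing all coordinates but one. It is \emph{ordinary} if the varying coordinate is among the first $d$. There are $2^{O(m\log m)}$ ordinary lines. So for large $m$ we can place a different graph from Lemma~\ref{lem:antichain} on each of them. The vertex $(1,\ldots,1,s)$ is the \emph{root} of sort $s$, and on the line of roots we place $\Sigma$. This defines a graph $G$ on $V$, with adjacency written $\sim$. Let $G_s$ be the subgraph induced by the vertices with last coordinate $s$.

\medskip\noindent
{\bf The graph $K$.} Its vertex set is $V\times V$. Vertices $(x,y)$ and $(x',y')$ are adjacent if $x\sim x'$ and at least one of the following holds:
\[
\text{(E1)}\ \ y\sim y';\qquad
\text{(E2)}\ \ y\neq x\ \text{ and }\ y\sim x';\qquad
\text{(E3)}\ \ y'\neq x'\ \text{ and }\ y'\sim x.
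\]
The \emph{diagonal} vertices $(x,x)$ induce a copy of $G$. If $x$ is a root, we call $(x,x)$ a root as well.

\medskip\noindent
{\bf The graph $H$.} Let $j=\max X$ and $J=\{1,\ldots,j\}$, and let $B$ be the domain of $\bB$. Replace each vertex of $K$ by an independent set, its \emph{fibre}. The fibres of the roots of sorts $\mathsf v$, $(R,i)$ and $R$ are copies of $B$, $B\times J$ and $R\times J$, respectively. Every other fibre is a copy of $J$. The fibres of adjacent vertices are completely joined, unless both vertices are roots. Between roots, an element $(b,k)$ of sort $(R,i)$ is joined to the element $b$ of sort $\mathsf v$, and to the elements $(\bar t,k')$ of sort $R$ with $t_i=b$. All three graphs are loopless, and collapsing the fibres is a homomorphism $H\to K$.

\subsection{Homomorphisms to $K$}

\begin{lemma}\label{lem:rigid}
For each sort $s$, the only homomorphism $G_s\to K$ is $x\mapsto(x,x)$.
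\end{lemma}

\begin{proof}
First, a homomorphism from the graph on an ordinary line $\ell$ to $G$ maps $\ell$ into itself. Indeed, every triangle of $G$ lies in a line. Since $\ell$ has a dominating vertex and is connected without it, its whole image lies in one line. That line contains a triangle, so it is ordinary, and by Lemma~\ref{lem:antichain} it is $\ell$.

Let $x\mapsto(h(x),f(x))$ be a homomorphism $G_s\to K$. Then $h$ is a homomorphism to $G$, so it maps every ordinary line of $G_s$ into itself. Each vertex is the intersection of two such lines, and hence $h(x)=x$.

Suppose that $Z=\{x: f(x)\neq x\}$ is non-empty. Say that $x\in Z$ \emph{blocks} a line $\ell$ through $x$ if $f(x)$ differs from $x$ in at most two coordinates, one of which is the varying coordinate of $\ell$. Each $x\in Z$ blocks at most two lines. On the other hand, at least $d|Z|/q>2|Z|$ ordinary lines meet $Z$. So some ordinary line $\ell$ meets $Z$ and is blocked by no vertex.

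Let $xx'$ be an edge in $\ell$. If $f(x)\neq x$ and $f(x)\sim x'$, then $x$ blocks $\ell$. So (E2) fails for the image of this edge, and likewise (E3). Thus (E1) holds, and $f$ is a homomorphism from $\ell$ to $G$. By the first paragraph $f(\ell)\subseteq\ell$. But then every vertex of $Z\cap\ell$ blocks $\ell$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:escape}
If a graph $D$ has a homomorphism to $K$, then it has one, $\varphi$, with the following property. Whenever $\varphi(v)$ is diagonal, every homomorphism $D\to K$ sends $v$ to $\varphi(v)$.
\end{lemma}

\begin{proof}
Define an operation on $V\times V$ by
\[
(x,y)\ast(u,w)=
\begin{cases}
(x,y)&\text{if }y\neq x\qquad\quad\ \text{(case 1)},\\
(x,u)&\text{if }y=x\neq u\quad\ \text{(case 2)},\\
(u,w)&\text{if }y=x=u\quad\ \text{(case 3)}.
\end{cases}
\]
The result is diagonal only if both arguments equal that same diagonal vertex. We claim that $\ast$ preserves adjacency in $K$. The pointwise product of all homomorphisms $D\to K$, taken in any order, is then the required $\varphi$.

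Let $(x,y)$ be adjacent to $(x',y')$, and $(u,w)$ to $(u',w')$. Suppose that the two products fall under cases $k$ and $k'$, where $k\leq k'$ by symmetry. If $k=k'=1$ or $k=k'=3$, the products are adjacent by assumption. If $k=k'=2$, they are adjacent by (E1), as $u\sim u'$.

If $k=1<k'$, then $y'=x'$. So the edge between $(x,y)$ and $(x',x')$ is due to (E1) or (E2), and both give $y\sim x'$. Hence the products are adjacent by (E2). Finally, if $k=2$ and $k'=3$, then $u\neq x$ and $u\sim u'=x'$, and (E2) applies again.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:encode}}

Let $\Psi$ be an instance of $X$-CSP$(H)$, and let $D$ be the graph formed by its variables and atoms. If $D$ has no homomorphism to $K$, then $\Psi$ is false. Otherwise call a variable \emph{pinned} if all homomorphisms $D\to K$ send it to one and the same root. An NP oracle lets us find the pinned variables and their roots. Let $\Psi'$ be the part of $\Psi$ induced by the pinned variables, with each variable ranging over the fibre of its root.

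We claim that $\Psi$ and $\Psi'$ have the same truth value. A winning strategy for $\Psi$ always produces a homomorphism to $H$, so at a pinned variable it offers only elements of the correct fibre. Fixing Adversary's choices at the other variables turns it into a winning strategy for $\Psi'$. Conversely, suppose that Prover wins $\Psi'$, and take $\varphi$ from Lemma~\ref{lem:escape}. If $v$ is not pinned, then $\varphi(v)$ is not a root. Its fibre therefore has $j$ elements and is completely joined to all neighbouring fibres. Prover offers elements of this fibre at $v$, and follows her strategy for $\Psi'$ at the pinned variables. This wins $\Psi$.

We now translate $\Psi'$ into an instance over $\bB$. In the fibres of sorts $(R,i)$ and $R$, the elements come in groups of $j$ twins. So on these sorts every quantifier from $X$ means $\exists$, and the component in $J$ can be dropped. Replace each variable of sort $R$ by a tuple of existential variables constrained by the atom $R$. Each edge atom then becomes an equality between two variables ranging over $B$.

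Consider the classes of variables linked by these equalities. If a variable other than the first in its class has a quantifier $\ex{i}$ with $i\geq2$, then the sentence is false. Otherwise, identify each class with its first variable. The result is an instance of $X$-CSP$(\bB)$ with the same truth value as $\Psi$. This proves the second assertion.

For the first, let $\Phi$ be an instance of $X$-CSP$(\bB)$. Keep its prefix, and make each of its variables the root of a new copy of $G_{\mathsf v}$. For each atom $R(x_1,\ldots,x_k)$, take new copies of $G_R$ and of $G_{(R,1)},\ldots,G_{(R,k)}$. Join the root of the copy of $G_{(R,i)}$ to $x_i$ and to the root of the copy of $G_R$. Quantify all new variables existentially and innermost. By Lemma~\ref{lem:rigid}, the graph obtained has exactly one homomorphism to $K$, and its pinned variables are the copies of roots. The translation above therefore returns $\Phi$. So the new sentence holds in $H$ if and only if $\bB\models\Phi$. \hfill$\Box$

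\subsection{Proofs of Theorem~\ref{thm:graphs} and Corollary~\ref{cor:notri}}

For $j\geq3$ the set $X=\{1,j\}$ is gapped. Given an NP-hard language $L$ in Pspace, apply Theorem~\ref{thm:encode} to the template of Section~\ref{sec:machine}, whose relations are non-empty. Then $L$ reduces to $X$-CSP$(H)$. Conversely, an oracle for $L$ answers both the NP queries and the query to $X$-CSP$(\bB)$. This proves Theorem~\ref{thm:graphs}.

For the corollary, let $L$ be $\Sigma_2^{\rm P}$-complete. If $X$-CSP$(H)$ is in NP, then $\Sigma_2^{\rm P}\subseteq{\rm P}^{\rm NP}$. If it is Pspace-complete, then ${\rm Pspace}\subseteq{\rm P}^{\Sigma_2^{\rm P}}$. In either case the polynomial hierarchy collapses. \hfill$\Box$

\section{Final remarks}\label{sec:final}

Among the problems $\{1,j\}$-CSP on graphs, $j=1$ has a dichotomy, and each $j\geq3$ realizes every NP-hard polynomial-time Turing degree in Pspace. The case $j=2$ is still open outside the classes treated here and in \cite{MMS15}. The construction of Section~\ref{sec:machine} does not reach it, because for $j=2$ there are no free elements to neutralize an existential variable.

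On the other hand, Theorem~\ref{thm:encode} does hold for $X=\{1,2\}$. A trichotomy on graphs would therefore imply, for \emph{every} finite structure $\bB$, that $\{1,2\}$-CSP$(\bB)$ is either in NP or Pspace-complete under polynomial-time reductions with an NP oracle. So the remaining question is essentially one about all finite templates.

Finally, the proof of Theorem~\ref{thm:all} may use several thresholds. We do not know whether, for each non-bipartite $H$, a single threshold together with $\exists$ suffices. For connected $H$ this would follow from the conjecture of Martin and Madelaine \cite{MM06} that QCSP$(H)$ is Pspace-complete.

\end{document}
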